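\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Higher frequencies of reinforced plates]{On the higher frequencies and the optimal frequency ratio of reinforced partially hinged plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a narrow rectangular plate, hinged at the short edges and free at the long ones. Its density is symmetric about the mid-line, lies between two given bounds and has a fixed total mass. The resistance of the plate to flutter is commonly measured by the ratio of the first torsional eigenvalue to the preceding longitudinal one. We determine the limit of the largest possible ratio as the width tends to zero, and we describe the densities which reach it. They consist of a slowly modulated chain of heavy lenses along the mid-line. We also prove plate versions of the theorems of Sturm and Krein on strings, valid at finite width for every index $j$ up to a constant times the aspect ratio. The $j$-th longitudinal eigenvalue is simple and its mode has exactly $j-1$ nodal lines. The density minimizing it is unique and consists of $j$ congruent, equally spaced heavy bands.
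\end{abstract}

\maketitle

\section{Introduction}

In the model of Ferrero and Gazzola \cite{FG}, the deck of a bridge is a thin plate which rests on its short edges, while the long edges are left free. After scaling, it occupies the rectangle
$$
\Omega=(0,\pi)\times(-\ell,\ell),\qquad \ell\ll1 .
$$
If $p$ is the density and $\sigma$ the Poisson ratio, the normal modes solve
\begin{equation}\label{weight}
\begin{cases}
\Delta^2u=\mu\,p(x,y)\,u&\text{in }\Omega,\\
u=u_{xx}=0&\text{for }x\in\{0,\pi\},\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0&\text{for }y=\pm\ell .
\end{cases}
\end{equation}
Given $0<\alpha<1<\beta$, we use the class of designs introduced in \cite{BF1}:
$$
P=\Big\{p\in L^\infty(\Omega):\ \alpha\le p\le\beta,\quad p(x,-y)=p(x,y),\quad \int_\Omega p=|\Omega|\Big\}.
$$
For these weights the spectrum splits into \emph{longitudinal} eigenvalues $\mu_1(p)\le\mu_2(p)\le\dots$, with modes even in $y$, and \emph{torsional} eigenvalues $\nu_1(p)\le\nu_2(p)\le\dots$, with modes odd in $y$. Engineering formulas for the onset of flutter suggest keeping $\nu_1$ as far as possible from the longitudinal eigenvalue just below it. This leads to the problems
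\begin{equation}\label{problems}
\mu_j^*(\ell)=\min_{p\in P}\mu_j(p),\qquad\qquad \cR_j(\ell)=\max_{p\in P}\frac{\nu_1(p)}{\mu_j(p)},
\end{equation}
where the index of main interest is $j_0(\ell)=\max\{j:\mu_j(1)<\nu_1(1)\}$.

Berchio, Falocchi, Ferrero and Ganguly \cite{BFFG} minimized the first eigenvalue of \eqref{weight}. They presented this as a first step, the final goal being to separate selected frequencies. The first eigenvalue was studied further in \cite{BF2,BF3}, through the positivity of the Green function. Problems \eqref{problems} were posed by Berchio and Falocchi \cite{BF1}. They proved that optimizers exist and that $\nu_1$ has a bang-bang maximizer, and they derived upper bounds for $\mu_j^*$ which point to periodic weights. A characterization of the optimizers was left open, and candidates were compared numerically, see also \cite{Fal}. Torsional eigenvalues of a related fish-bone model are optimized in \cite{BGP}.

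We address both problems for narrow plates, with no restriction on the contrast $\beta/\alpha$. We compute the limit of $\cR_{j_0}(\ell)$ as $\ell\to0$ and describe all asymptotically optimal weights (Theorem \ref{ratio}). It follows that optimizing the numerator or the denominator alone loses a fixed factor. For $j\ell\le\eps_0$ we show that $\mu_j$ has exactly one minimizer and that it is $\pi/j$-periodic (Theorem \ref{krein}). This rests on an oscillation theorem which holds for all admissible weights (Theorem \ref{sturm}).

In one dimension there is a classical theory. The extremal strings were found by Krein \cite{Kr}; for rods see \cite{Ba,CCK}, and see \cite{ONC} for periodic patterns in numerically optimized beams. Sturm's theorem for rods is part of the theory of Gantmacher and Krein \cite{GK}. Nodal sets of Laplace eigenfunctions of fixed index in thin domains are studied in \cite{FK,La}. Two difficulties separate these works from \eqref{problems}. First, $j_0(\ell)$ grows like $\ell^{-1/2}$ and the relative spacing of the eigenvalues may tend to zero, so convergence to a beam for each fixed $j$ is not enough. Second, the plate obeys no known nodal domain theorem, and the optimality condition is an equation with a discontinuous nonlinearity.

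Our main tool is a non-crossing property for bounded solutions in an infinite narrow strip. For fourth order ordinary differential equations, properties of this kind go back to Amick and Toland \cite{AT}, and were developed by van den Berg \cite{vdB} and Peletier \cite{Pe}; Lemma \ref{ode} is a version of their argument. Viewing a problem in a strip as a dynamical system in $x$ is an idea of Kirchg\"assner \cite{Ki}. We carry the non-crossing property over to the plate, uniformly in the length and for discontinuous nonlinearities. For the ratio we cut the deck into cells of equal frequency, in the spirit of \cite{Kr}, and solve the resulting cell problem.

Section \ref{s:not} fixes the notation and Section \ref{s:main} contains the statements. The non-crossing property is established in Section \ref{s:osc}. Section \ref{s:krein} treats the longitudinal eigenvalues and Section \ref{s:ratio} the ratio.

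\section{Notations and known results when $p\equiv1$}\label{s:not}

We fix $0<\sigma<\frac12$ and $0<\alpha<1<\beta$, and we set
$$
D=1-\sigma^2,\qquad\gamma=\beta-\alpha,\qquad\omega=\frac{1-\alpha}{\beta-\alpha}\in(0,1).
$$
Thus $\omega$ is the volume fraction of heavy material. Unless another dependence is indicated, constants depend only on $\alpha,\beta,\sigma$. Problem \eqref{weight} is understood weakly in $H^2_*=\{u\in H^2(\Omega):u=0\text{ for }x=0,\pi\}$, with the Hilbert norm (see \cite{FG})
$$
\|u\|_*^2=\int_\Omega\big[Du_{xx}^2+(u_{yy}+\sigma u_{xx})^2+2(1-\sigma)u_{xy}^2\big].
$$
The numbers $\mu_j(p)$ and $\nu_j(p)$ are the min-max values of $\|u\|_*^2/\int_\Omega pu^2$ on the functions even and odd in $y$, respectively. They are weakly$^*$ continuous in $p$, so the extrema in \eqref{problems} are attained. Using the functions $\sin(ix)$ as test functions, we get
\begin{equation}\label{bounds}
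\frac D\beta\le\frac{\mu_j(1)}\beta\le\mu_j(p)\le\frac{\mu_j(1)}\alpha\le\frac{j^4}\alpha .
\end{equation}
A bar denotes the mean over the cross section.

The spectrum for $p\equiv1$ is computed in \cite{FG}. We include a short proof of the part that we need.

\begin{proposition}\label{homog}
There is $c_*>0$ such that, if $\mu_j(1)\ell^4<c_*$, then $\mu_j(1)\ge Dj^4$ and $\mu_j(1)$ has an eigenfunction of the form $\varphi(y)\sin(jx)$.
\end{proposition}

\begin{proof}
On the Fourier mode $\varphi(y)\sin(ix)$, with $\varphi$ even and $\tau=i^2$, the energy is proportional to
$$
Q_\tau(\varphi)=\int_{-\ell}^\ell\big[D\tau^2\varphi^2+(\varphi''-\sigma\tau\varphi)^2+2(1-\sigma)\tau\varphi'^2\big]\ge D\int_{-\ell}^\ell\varphi''^2 .
$$
Hence the second eigenvalue of $Q_\tau$ is at least $c_*\ell^{-4}$, and the first lies in $[D\tau^2,\tau^2]$. If $\varphi$ is an $L^2$-normalized first eigenfunction, then $\|\varphi''-\sigma\tau\varphi\|_2\le\sigma\tau$, so $\|\varphi''\|_2\le2\sigma\tau$. For $0<\tau'<\tau$ this gives
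$$
Q_\tau(\varphi)-Q_{\tau'}(\varphi)\ge(\tau-\tau')(\tau+\tau'-4\sigma^2\tau)>0.
$$
So the first eigenvalue is strictly increasing in $i$, and the claim follows.
\end{proof}

Two one-dimensional problems will appear. We write $\la f\ra=\frac1\pi\int_0^\pi f$. For $\alpha\le m\le\beta$, let $\Lambda_j(m;J)$ be the $j$-th eigenvalue of the hinged beam
$$
w''''=\Lambda\,m\,w\quad\text{in an interval }J,\qquad w=w''=0\quad\text{on }\partial J;
$$
we omit $J$ when $J=(0,\pi)$. These eigenvalues are simple, and the $j$-th eigenfunction has exactly $j-1$ zeros in $J$, see \cite{GK}. The positive first eigenfunction is strictly concave. For $\alpha\le I\le\beta$ we set
$$
\cT(I)=\max\big\{\la I\theta^2\ra:\ \theta\in H^1_0(0,\pi),\ \la\theta'^2\ra=1\big\},
$$
the inverse of the first eigenvalue of a string. Both $\Lambda_j$ and $\cT$ are weakly$^*$ continuous.

\section{Main results}\label{s:main}

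We begin with the analogue of Sturm's theorem. By \eqref{bounds}, it applies whenever $(j\ell)^4\le\alpha c_0$.

\begin{theorem}\label{sturm}
There is $c_0>0$ with the following property. Let $p\in P$ and $\mu_j(p)\ell^4\le c_0$. Then $\mu_j(p)$ is simple among the longitudinal eigenvalues. If $u$ is the corresponding mode, its nodal set in $(0,\pi)\times[-\ell,\ell]$ consists of exactly $j-1$ disjoint continuous graphs $x=X_i(y)$ joining the free edges, and $u_x\ne0$ on them. The mean $\bar u$ has exactly $j-1$ zeros in $(0,\pi)$.
\end{theorem}

Next comes the analogue of Krein's theorem.

\begin{theorem}\label{krein}
There is $\eps_0>0$ such that, if $j\ell\le\eps_0$, then $\mu_j$ has a unique minimizer in $P$. It equals $\beta$ on the $j$ bands
$$
\Big|x-\Big(i-\frac12\Big)\frac\pi j\Big|<\frac\pi{2j}\,\Xi\Big(\frac y\ell\Big),\qquad i=1,\dots,j,
$$
and $\alpha$ elsewhere. The function $\Xi:[-1,1]\to(0,1)$ is even and continuous, depends on $j$ and $\ell$ only through $j\ell$, and tends uniformly to $\omega$ as $j\ell\to0$. Moreover,
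\begin{equation}\label{scaling}
\mu_j^*(\ell)=j^4\mu_1^*(j\ell).
\end{equation}
\end{theorem}

\begin{remark}
The range $j\ell\le\eps_0$ has the right order. Use the test functions $\sin(ix)\cos(i'\pi y/\ell)$ with $1\le i\le\lceil j/N\rceil$ and $0\le i'<N$. They give $\mu^*_j(\ell)\le C(\lceil j/N\rceil^4+N^4\ell^{-4})$, while $\mu_1^*\ge D/\beta$ for every width. Fixing $N$ large, we see that \eqref{scaling} fails when $\ell\le1$ and $j\ell$ is large.
\end{remark}

We turn to the ratio. The optimal weights will oscillate at the scale of the $j$-th mode, and we first describe a single cell. A \emph{profile} is a measurable function $h:(0,\pi)\to[0,1]$; it stands for heavy material placed in $\{|y|<\ell h\}$. For $b\in\R$ and $c\ge0$, put
\begin{equation}\label{cell}
\kappa(h)=\Lambda_1(\alpha+\gamma h)^{-1/4},\qquad V(b,c)=\max_h\big\{\kappa(h)-b\la h\ra-c\la h^3\ra\big\}.
\end{equation}
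Here $b$ is the price of mass and $c$ the price of torsional inertia. Let
$$
\Phi_{b,c}(z)=\min\bigg\{1,\sqrt{\frac{(\gamma z^2-b)_+}{3c}}\bigg\}\quad\text{if }c>0,\qquad\Phi_{b,0}(z)=\chi_{\{\gamma z^2>b\}} .
$$

\begin{proposition}\label{p:cell}
Problem \eqref{cell} has a unique maximizer $h=h_{b,c}$. It is given by $h=\Phi_{b,c}(w)$, where $w>0$ is the first eigenfunction for $m=\alpha+\gamma h$, normalized by $\la mw^2\ra=\kappa(h)/4$. The function $w$ is symmetric about $\pi/2$. The map $(b,c)\mapsto h_{b,c}$ is continuous into $L^1$, and $V$ is convex and $C^1$, with $\nabla V=-(\la h\ra,\la h^3\ra)$.
\end{proposition}

The prices along the deck are determined by a second problem. For $\lambda>0$, let
\begin{equation}\label{macro}
\cE(\lambda)=\min\Big\{b\,\omega+\big\la V(b,\gamma\theta^2)-\alpha\theta^2\big\ra:\ b\in\R,\ 0\le\theta\in H^1_0(0,\pi),\ \la\theta'^2\ra\le\lambda\Big\}.
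\end{equation}

\begin{proposition}\label{p:macro}
Problem \eqref{macro} has a unique minimizer $(b,\theta)$. For $x\in[0,\pi]$ let $h[x]=h_{b,\gamma\theta(x)^2}$, and set
$$
\eta_\lambda(x)=\la h[x]\ra,\qquad q_\lambda(x)=\la h[x]^3\ra,\qquad\kappa_\lambda(x)=\kappa(h[x]),
$$
$$
K_\lambda=\la\kappa_\lambda\ra,\qquad T_\lambda=\cT(\alpha+\gamma q_\lambda).
$$
Then $\theta>0$ in $(0,\pi)$, $\la\theta'^2\ra=\lambda$, and
$$
\la\eta_\lambda\ra=\omega,\qquad-T_\lambda\theta''=(\alpha+\gamma q_\lambda)\theta,\qquad\cE(\lambda)=K_\lambda-\lambda T_\lambda .
$$
The function $q_\lambda$ is symmetric about $\pi/2$ and nonincreasing on $(0,\pi/2)$. On a nonempty open set we have $\eta_\lambda^3<q_\lambda<\eta_\lambda$.
\end{proposition}

In the rest of this section, limits are taken along an arbitrary sequence of pairs $(\ell,j)$ such that
\begin{equation}\label{regime}
j\to\infty,\qquad j\ell\to0 .
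\end{equation}
We do not display the index of the sequence.

\begin{definition}
A sequence of weights $p\in P$ is \emph{of type $\lambda$} if there are points $0=x_0<x_1<\dots<x_r\le\pi$, with $r/j\to1$ and $x_r\to\pi$, such that the intervals $J_i=(x_{i-1},x_i)$ have length $O(1/j)$ and
\begin{equation}\label{type}
\sum_{i=1}^r\Big||J_i|-\frac{\pi K_\lambda}{j\kappa_\lambda(x_i)}\Big|\to0,\qquad\frac1{|\Omega|}\int_\Omega|p-\alpha-\gamma\chi_A|\to0,
\end{equation}
where
$$
A=\bigcup_{i=1}^r\Big\{(x,y):\ x\in J_i,\ \ |y|<\ell\,h[x_i]\Big(\pi\frac{x-x_{i-1}}{|J_i|}\Big)\Big\}.
$$
\end{definition}

So each cell carries one heavy lens centered on the mid-line; a lens may be empty, reach the free edges, or merge with its neighbors. The torsional inertia of the lenses does not increase from the supports to midspan.

We normalize the two eigenvalues by
$$
K(p)=j\Big(\frac D{\mu_j(p)}\Big)^{1/4},\qquad T(p)=\frac{6(1-\sigma)}{\ell^2\nu_1(p)}.
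$$
Both tend to $1$ for $p\equiv1$. A good design has large $K$ and small $T$, and the next theorem gives the optimal trade-off.

\begin{theorem}\label{frontier}
Assume \eqref{regime} and let $\lambda>0$. Then $\max_P(K-\lambda T)\to\cE(\lambda)$. Every sequence of weights with $K(p)-\lambda T(p)\to\cE(\lambda)$ is of type $\lambda$ and satisfies $(K(p),T(p))\to(K_\lambda,T_\lambda)$.
\end{theorem}

\begin{theorem}\label{ratio}
The maximum
$$
\cR_*=\frac{256}{27}\max_{\lambda>0}\lambda\,\cE(\lambda)^3
$$
is attained and does not depend on $\sigma$. Under \eqref{regime},
$$
\frac{1+\sigma}6\,\ell^2j^4\,\cR_j(\ell)\to\cR_* .
$$
In particular, $\cR_{j_0(\ell)}(\ell)\to\cR_*$ as $\ell\to0$. Every sequence of weights with $\nu_1(p)/\mu_j(p)=(1-o(1))\cR_j(\ell)$, and so every sequence of maximizers, has a subsequence of type $\lambda$, where $\lambda$ maximizes $\lambda\cE(\lambda)^3$.
\end{theorem}

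The proof of Theorem \ref{frontier} also constructs asymptotically optimal weights, which are piecewise periodic. Simpler strategies fail.

\begin{corollary}\label{loss}
Assume \eqref{regime}, and let the weights $p\in P$ satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $p$ maximizes $\nu_1$;
\item[(ii)] $p$ minimizes $\mu_j$, or $p$ does not depend on $y$;
\item[(iii)] the functions $p(x,\ell s)$ converge in $L^1((0,\pi)\times(-1,1))$.
\end{itemize}
Then $\displaystyle\limsup\frac{\nu_1(p)/\mu_j(p)}{\cR_j(\ell)}<1$.
\end{corollary}

\begin{remark}
These results have three limitations. The constants $c_0$ and $\eps_0$ come from compactness and are not explicit. Theorems \ref{frontier} and \ref{ratio} are asymptotic, unlike Theorems \ref{sturm} and \ref{krein}. Finally, the limit design is unique for each $\lambda$, but we do not prove that $\lambda\cE(\lambda)^3$ has a single maximum point.
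\end{remark}

\section{An oscillation property}\label{s:osc}

Let $\Sigma=\R\times(-1,1)$, with coordinates $(x,s)$ and measure $\frac12\,dx\,ds$. For an interval $J$ we write $\Sigma_J=J\times(-1,1)$ and $\|u\|_J=\sup_{\Sigma_J}|u|$. Local properties on $\Sigma$ are meant on every $\Sigma_J$ with $J$ bounded. For $0<\eps\le1$ and $a=2/(1+\sigma)$, set
$$
\cN u=\eps^{-2}u_{ss}+\sigma u_{xx},\qquad\cM u=u_{xx}+\sigma D^{-1}\cN u,
$$
\begin{align*}
e(u,v)&=u_{xx}v_{xx}+D^{-1}\cN u\,\cN v+a\eps^{-2}u_{xs}v_{xs}\\
&=\cM u\,v_{xx}+D^{-1}\eps^{-2}\cN u\,v_{ss}+a\eps^{-2}u_{xs}v_{xs}.
\end{align*}
The quantity $e(u,u)$ is comparable to $u_{xx}^2+\eps^{-2}u_{xs}^2+\eps^{-4}u_{ss}^2$. An \emph{$\eps$-solution with load} $g\in L^\infty(\Sigma)$ is a function $u\in H^2_{loc}$, even in $s$, such that
\begin{equation}\label{strip}
\int_\Sigma e(u,v)=\int_\Sigma gv\qquad\text{for all }v\in H^2(\Sigma)\text{ with bounded support}.
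\end{equation}
Taking $v=v(x)$, we see that the bending moment $M=\overline{\cM u}$ satisfies $M''=\bar g$.

Let $u$ be a longitudinal mode of \eqref{weight} with eigenvalue $\mu$. Extend $u$ oddly and $p$ evenly across the hinged edges, and put
\begin{equation}\label{rescale}
k=(\mu/D)^{1/4},\qquad\eps=k\ell,\qquad U(x,s)=u(x/k,\ell s).
\end{equation}
Then $U$ is a bounded, periodic $\eps$-solution with load $pU$, where $p$ is rescaled in the same way.

\begin{lemma}\label{compact}
Every $\eps$-solution satisfies, for $J\Subset J'$ and with constants independent of $\eps$,
\begin{equation}\label{cacc}
\int_{\Sigma_J}e(u,u)\le C\int_{\Sigma_{J'}}(u^2+|gu|),\qquad\int_{\Sigma_J}e(u_x,u_x)\le C\int_{\Sigma_{J'}}(u^2+g^2).
\end{equation}
In particular $u$ and $u_x$ are continuous on $\overline\Sigma$.

Let $u_n$ be $\eps_n$-solutions with $\eps_n\to0$. Assume that $u_n$ is bounded in $L^\infty_{loc}$ and that the loads $g_n$ are bounded in $L^1_{loc}$. Then, along a subsequence, there is $w\in C^2(\R)$ such that
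$$
u_n\to w,\quad\bar u_n'\to w',\quad M_n\to w''\quad\text{locally uniformly},
$$
and $\bar g_n\rightharpoonup w''''$ as measures. If $g_n$ is bounded in $L^\infty_{loc}$, then also $\partial_xu_n\to w'$ locally uniformly, and
\begin{equation}\label{strong}
\partial_{xx}u_n\to w'',\qquad\cN u_n\to0,\qquad\eps_n^{-1}\partial_{xs}u_n\to0\qquad\text{in }L^2_{loc}.
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta=\zeta(x)$ we have
\begin{equation}\label{comm}
e(u,\zeta u)=\zeta e(u,u)+\cM u\,(2\zeta'u_x+\zeta''u)+a\eps^{-2}\zeta'u_{xs}u_s .
\end{equation}
Take $\zeta=\psi^4$, with a cut-off $\psi$ supported in $J'$, and let $X^2=\int\psi^4e(u,u)$ and $Y^2=\int_{\Sigma_{J'}}u^2$. Even functions on $(-1,1)$ satisfy $\|u_s\|_2\le C\|u_{ss}\|_2$ and $\|u_s\|_2^2\le C\|u\|_2\|u_{ss}\|_2$. Together with an integration by parts in $x$, this gives
$$
\int\psi^2(u_x^2+\eps^{-2}u_s^2)\le CY(X+Y).
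$$
So the last two terms of \eqref{comm} contribute at most $CX\big(Y+\sqrt{Y(X+Y)}\big)$, and
$$
X^2\le CY^2+2\Big|\int g\psi^4u\Big|.
$$
This proves the first estimate in \eqref{cacc}. For the second, apply the last inequality to a difference quotient of $u$ in $x$, move the difference quotient from $g$ to the other factor, and use the first estimate.

By \eqref{cacc}, $u_n$ is bounded in $H^2_{loc}$ and $\partial_su_n=O(\eps_n^2)$ in $L^2_{loc}$. Hence a subsequence converges locally uniformly to some $w=w(x)$, and $\bar u_n'\to w'$ locally uniformly. Since $M_n$ is bounded in $L^2_{loc}$ and $M_n''$ in $L^1_{loc}$, we may assume that $M_n$ converges locally uniformly. The test function $\frac12\eps_n^2s^2\zeta(x)$ gives $\int\zeta\,\cN u_n=O(\eps_n)$. So the limit of $M_n$ is $w''$, and $\bar g_n\rightharpoonup w''''$.

If the loads are locally bounded, then $\partial_xu_n$ is bounded in $H^2_{loc}$, so it converges locally uniformly. The last term of \eqref{comm} contributes $O(\eps_n)$, and therefore
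$$
\int\zeta e(u_n,u_n)\to\int\zeta ww''''-\int w''(2\zeta'w'+\zeta''w)=\int\zeta w''^2 .
$$
Since $\partial_{xx}u_n\rightharpoonup w''$, this implies \eqref{strong}.
\end{proof}

\begin{lemma}\label{ode}
\emph{(i)} Let $w\in C^2(\R)$, and let $w''''$ be a Radon measure with $w''''\ge\alpha w$ on $\{w>0\}$. Suppose that $w,w',w''$ and the right limit of $w'''$ are nonnegative, and not all zero, at $x_1$. Then they are positive on $(x_1,\infty)$, and $w$ is unbounded.

\emph{(ii)} Let $F$ be even, with $F(z)-\frac\alpha2z^2$ convex. For each solution $w\in W^{4,\infty}_{loc}(\R)$ of $w''''\in\partial F(w)$, the energy
$$
H(w)=w''^2-2w'w'''+2F(w)
$$
is constant. At a critical point of a bounded solution we have $w'''=0$, and either $ww''<0$ or $w=w''=0$. The values of $|w|$ and $|w''|$ at such a point are determined by $F$ and the energy.
\end{lemma}

\begin{proof}
(i) By Taylor's formula, $w>0$ just to the right of $x_1$. As long as $w>0$, the functions $w''',w'',w',w$ are strictly increasing. The claim follows.

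(ii) Differentiation shows that $H(w)$ is constant. The difference of two solutions satisfies the differential inequality in (i). Let $x_0$ be a critical point of a bounded solution. Applying (i) to $\pm(w(x)-w(2x_0-x))$ gives $w'''(x_0)=0$. Applying it to $\pm w$ gives the alternative for $w$ and $w''$.

Consider two bounded solutions with the same energy, and a critical point of each. We may assume that both points are $0$ and that $w_i(0)\ge0\ge w_i''(0)$. If $w_1(0)>w_2(0)$, then $F(w_1(0))>F(w_2(0))$, whence $w_1''(0)>w_2''(0)$. By (i), $w_1-w_2$ would be unbounded. So $w_1(0)=w_2(0)$, and then $w_1''(0)=w_2''(0)$.
\end{proof}

Let $\cS(\eps,C_0)$ be the class of bounded $\eps$-solutions $u\not\equiv0$ whose load satisfies
\begin{equation}\label{class}
gu\ge\alpha u^2\quad\text{a.e.},\qquad\quad\int_{\Sigma_J}|g|\le C_0\|u\|_J\quad\text{whenever }|J|\le1 .
\end{equation}
It is invariant under translations and reflections in $x$, and under multiplication by nonzero constants. The second condition is weak enough to allow differences of solutions of an equation with a jump.

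\begin{theorem}\label{osc}
Fix $C_0$, and let $u_n\in\cS(\eps_n,C_0)$ with $\eps_n\to0$. For large $n$ we can normalize $\|u_n\|_{(0,1)}=1$. The normalized sequence is bounded in $L^\infty_{loc}$, and each of its limits $w$ in the sense of Lemma \ref{compact} satisfies $|w|+|w'|>0$ on $\R$.

Consequently, there is $\eps_1=\eps_1(C_0)>0$ such that every $u\in\cS(\eps,C_0)$ with $\eps\le\eps_1$ satisfies $|\bar u|+|\bar u'|>0$ on $\R$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the limit functions.} Let $w$ be the limit of a locally bounded sequence $u_n\in\cS(\eps_n,C_0)$ with $\eps_n\to0$. By \eqref{class}, both $w$ and $-w$ satisfy the differential inequality of Lemma \ref{ode}(i). Moreover,
\begin{equation}\label{meas}
|w''''|(J)\le C_0\|w\|_J\qquad\text{for open }J\text{ with }|J|\le1 .
\end{equation}
Let $\Pi$ be the cubic Taylor polynomial of $w$ at a point of $J$, formed with the right limit of $w'''$. Then
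\begin{equation}\label{taylor}
\|w-\Pi\|_J\le C_0|J|^3\|w\|_J .
\end{equation}
If $J'$ is either half of $J$, then $\|\Pi\|_J\le C\|\Pi\|_{J'}$ with an absolute constant $C$. So \eqref{taylor} gives $\|w\|_J\le2C\|w\|_{J'}$ when $|J|$ is small enough in terms of $C_0$. By iteration, there is $C_1=C_1(C_0)\ge1$ such that
\begin{equation}\label{double}
\|w\|_J\le C_1\|w\|_{J'}\qquad\text{for adjacent unit intervals }J,J'.
\end{equation}
The same iteration shows that $w\equiv0$ if $w$ vanishes on an interval.

By \eqref{meas}, $w''''$ has no atom at a zero of $w$, so $w'''$ is continuous there. If $w,w',w'',w'''$ all vanish at one point, then \eqref{taylor} holds with $\Pi=0$, and so $w\equiv0$.

\textbf{Step 2: doubling for the plate.} Put $C_2=2C_1$ and $b_i=\|u\|_{(i,i+1)}$. We claim that $b_{i\pm1}\le C_2b_i$ for all $i\in\mathbb Z$ and all $u\in\cS(\eps,C_0)$, provided $\eps$ is small.

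Suppose that this fails at some index $i$. Since $u$ is bounded, $b_lC_2^{-|l-i|}$ attains its maximum at some $l\in\mathbb Z$. This maximum exceeds $b_i$, so $l\ne i$. By maximality,
$$
b_{l'}\le C_2^{|l'-l|}b_l\quad\text{for all }l',
$$
and $b_{l'}\le b_l/C_2$ when $l'$ is the neighbor of $l$ in the direction of $i$. If this happened along a sequence $\eps_n\to0$, we could translate $l$ to $0$, divide by $b_l$, and apply Lemma \ref{compact}. The limit would violate \eqref{double}.

This proves the claim. It shows that the normalization in the statement is possible, and that normalized sequences are locally bounded and have nonzero limits.

\textbf{Step 3: no solution rises.} We say that $u$ \emph{rises} on an interval if $\bar u,\bar u',M\ge0$ and $M$ is nondecreasing there. We first make the following observation.

\smallskip
$(*)$ \emph{If $u_n\to w$ as in Step 1, and $w$ satisfies the assumptions of Lemma \ref{ode}(i) at $x_1$, then for each $x_0>x_1$ the function $u_n$ rises on $[x_0,x_0+1]$ for large $n$.}
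\smallskip

Indeed, pick $x_2\in(x_1,x_0)$. For large $n$, the functions $u_n,\bar u_n',M_n$ are positive for $x\in[x_2,x_0+1]$, and $M_n(x_0)>M_n(x_2)$. By \eqref{class}, $M_n''=\bar g_n>0$ on this interval. So $M_n$ is increasing on $[x_0,x_0+1]$.

We now claim that, for small $\eps$, a function $u\in\cS(\eps,C_0)$ which rises on $[0,1]$ also rises on $[1,2]$ and satisfies
\begin{equation}\label{incr}
\bar u(2)-\bar u(1)>\bar u(1)-\bar u(0)\ge0 .
\end{equation}
Otherwise, take normalized counterexamples with $\eps_n\to0$. Their limit $w$ has $\|w\|_{(0,1)}=1$. On $[0,1]$ we have $w,w',w''\ge0$, and $w''$ is nondecreasing. So Lemma \ref{ode}(i) applies at some $x_1\in(0,1)$, and it gives $w(2)-w(1)>w(1)-w(0)$. Together with $(*)$, this is a contradiction.

Iterating \eqref{incr} would make $\bar u$ unbounded. Hence, for small $\eps$, no element of $\cS(\eps,C_0)$ rises on any unit interval.

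\textbf{Step 4: conclusion.} Suppose that a limit $w$ of a normalized sequence has $w(x_1)=w'(x_1)=0$. By Step 1, $w''(x_1)$ and $w'''(x_1)$ are not both zero. A change of sign makes the first nonnegative, and a reflection about $x_1$ then makes the second nonnegative. By $(*)$, $u_n$ rises on a unit interval for large $n$, against Step 3.

The last assertion follows by contradiction, after translating a double zero of $\bar u$ to the origin.
\end{proof}

\section{Proof of Theorem \ref{sturm} and Theorem \ref{krein}}\label{s:krein}

\subsection{Proof of Theorem \ref{sturm}}
The rescaled mode $U$ of \eqref{rescale} belongs to $\cS(\eps,\beta)$, with $\eps^4\le c_0/D$. For small $c_0$, Theorem \ref{osc} shows that all zeros of $\bar U$ are simple. Every mode has $\bar U(0)=0$. An eigenspace of dimension at least two would contain a mode with $\bar U'(0)=0$ as well. So the eigenvalue is simple.

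We also have $|U|+|U_x|>0$ on $\overline\Sigma$ when $c_0$ is small. Otherwise there are modes $U_n$ with $\eps_n\to0$ which, after translation, satisfy $U_n=\partial_xU_n=0$ at some point $(0,s_n)$. Normalize them as in Theorem \ref{osc}. The loads are locally bounded, so $\partial_xU_n$ converges locally uniformly. The limit then has a double zero, which is impossible.

Now let $p_\tau=1+\tau(p-1)$ for $0\le\tau\le1$. By \eqref{bounds}, $\mu_j(p_\tau)\le\beta\mu_j(p)/\alpha$. After decreasing $c_0$, the above applies to every $p_\tau$, and Proposition \ref{homog} applies at $\tau=0$. By simplicity, the normalized mode $u$ can be chosen to depend continuously on $\tau$ in $H^2$. By \eqref{cacc}, $u_x$ then depends continuously on $\tau$ in the uniform norm.

The zeros of $u(\cdot,y)$ in $[0,\pi]$ are simple and include both endpoints. Their number is therefore independent of $(y,\tau)$, and they depend continuously on $y$. Likewise, the number of zeros of $\bar u$ is independent of $\tau$. At $\tau=0$ we have $u=\varphi(y)\sin(jx)$, and the theorem follows. \qed

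\subsection{Proof of Theorem \ref{krein}}
Let $p$ minimize $\mu_j$, with $j\ell$ small. By \eqref{bounds} and Proposition \ref{homog}, the number $k$ in \eqref{rescale} is comparable to $j$, and so $\eps$ is comparable to $j\ell$.

By Theorem \ref{sturm}, the eigenvalue is simple. Its derivative in the direction $\tilde p-p$ is $-\mu\int(\tilde p-p)u^2/\int pu^2$. Hence $p$ maximizes $\int\tilde pu^2$ over $\tilde p\in P$. Normalize $\max|U|=1$. Then there is $t\in[0,1]$ such that $p=\beta$ where $|U|>t$, and $p=\alpha$ where $|U|<t$. So the load of $U$ belongs to $\partial F_t(U)$, where
$$
F_t(z)=\tfrac12\alpha z^2+\tfrac12\gamma(z^2-t^2)_+ .
$$
We first show that $U$ crosses the levels $\pm t$ transversally, along the whole deck.

\begin{lemma}\label{transv}
There is $\delta>0$ such that, if $j\ell$ is small, every minimizer satisfies
$$
\delta\le t\le1-2\delta,\qquad|U_x|\le1/\delta,\qquad|U_x|\ge\delta\ \text{ on }\{|U|\le t+\delta\}.
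$$
\end{lemma}

\begin{proof}
The upper bound on $U_x$ follows from \eqref{cacc}. For the rest we need a conservation law. Take $v=\zeta(x)U_x$ in \eqref{strip}; the right-hand side is $-\int\zeta'F_t(U)$. We obtain $\mathcal H(\zeta')=0$, where
$$
\mathcal H(\eta)=\int_\Sigma\eta\big[4\,\cM U\,U_{xx}-e(U,U)+2a\eps^{-2}U_{xs}^2+2F_t(U)\big]+2\int_\Sigma\eta'\,\cM U\,U_x .
$$
Hence there is a constant $H$ such that $\mathcal H(\eta)=H\int_\R\eta$ for all $\eta\in C_c^\infty(\R)$. It is the same for all translates of $U$.

Suppose that the lemma fails. Then there are minimizers with $\eps_n\to0$ which violate it with $\delta=1/n$. We may assume that $t_n\to t$. By Lemma \ref{compact}, any sequence of translates of the $U_n$ has a subsequence converging to a solution of $w''''\in\partial F_t(w)$ with $|w|\le1$. By \eqref{strong}, along this subsequence
$$
H_n\int\eta\to\int\eta\,(3w''^2+2F_t(w))+2\int\eta'w'w''=H(w)\int\eta .
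$$
First translate a maximum point of $|U_n|$ to $x=0$, and pass to a subsequence converging to some $w_0$. Then $|w_0(0)|=1$ and $w_0'(0)=0$. From now on, all limits of translates have the energy $H(w_0)$. By Lemma \ref{ode}(ii),
\begin{equation}\label{crit}
|w|=1\ \text{ and }\ w''\ne0\qquad\text{at every critical point of every limit }w .
\end{equation}

By the mass constraint, the set $\{|U_n|\ge t_n\}$ occupies at least a fraction $\omega$ of a period, and $\{|U_n|\le t_n\}$ at least a fraction $1-\omega$. By averaging over translations, each of these bounds holds over some unit interval. So $\{|w|\ge t\}$ has positive measure for some limit $w$, and $\{|w|\le t\}$ has positive measure for some limit $w$. In view of \eqref{crit}, this forces $0<t<1$.

Therefore, for large $n$, it is the last condition of the lemma that fails. Translating the points where it fails to $x=0$, we find a limit with $w'(0)=0$ and $|w(0)|\le t<1$. This contradicts \eqref{crit}.
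\end{proof}

In particular, $\{|U|=t\}$ is a null set. So $U/t$ is an $\eps$-solution with load $f(U/t)$, where
$$
f(z)=\alpha z+\gamma z\chi_{\{|z|>1\}}.
$$
For fixed $(j,\ell)$, let $\mathcal U$ be the set of all functions obtained in this way from minimizers, together with their translates, reflections and opposites. They all solve the same equation, with the same $\eps$.

\begin{lemma}\label{nocross}
There is $C_0$ such that, if $j\ell$ is small, then $U_1-U_2\in\cS(\eps,C_0)$ for all distinct $U_1,U_2\in\mathcal U$. Hence two elements of $\mathcal U$ coincide as soon as their means have the same value and the same derivative at one point.
\end{lemma}

\begin{proof}
Let $U$ be as in Lemma \ref{transv}, and fix $s$. On each component of $\{x:||U|-t|<\delta\}$, the function $|U|$ runs monotonically between $t-\delta$ and $t+\delta$, with speed between $\delta$ and $1/\delta$. So a bounded number of components meet any unit interval. It follows that
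\begin{equation}\label{level}
\big|\{(x,s)\in\Sigma_J:\ ||U_1|-1|\le\eta\}\big|\le C\eta\qquad\text{for }|J|\le1,\ \eta>0 .
\end{equation}
The load of $\phi=U_1-U_2$ is $g=f(U_1)-f(U_2)$. Since $f(z)-\alpha z$ is nondecreasing, $g\phi\ge\alpha\phi^2$. Moreover,
$$
|g|\le\beta|\phi|+2\gamma\chi_{\{||U_1|-1|\le|\phi|\}} .
$$
By \eqref{level} with $\eta=\|\phi\|_J$, both conditions in \eqref{class} hold. The last assertion follows from Theorem \ref{osc}.
\end{proof}

\textbf{Proof of Theorem \ref{krein} completed.}

\textbf{Step 1: periodicity.} Choose the sign of $U$ so that $\bar U'(0)>0$. If $\bar U(x_0)=0$, Lemma \ref{nocross} gives $U(x,s)=-U(2x_0-x,s)$. If $\bar U'(x_0)=0$, it gives $U(x,s)=U(2x_0-x,s)$.

Let $L$ be the first positive zero of $\bar U$. By the first symmetry, the zero set of $\bar U$ is $L\mathbb Z$, and Theorem \ref{sturm} gives $L=\pi k/j$. If $x_0\in(0,L)$ is a critical point of $\bar U$, then $\bar U(2x_0)=0$, so $x_0=L/2$. Thus $\bar U'>0$ on $[0,L/2)$, and $U$ is even about $L/2$. In the original variables, $p$ is $\pi/j$-periodic and symmetric about the middle of each cell.

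\textbf{Step 2: the bands.} Take any sequence of minimizers with $j\ell\to0$. Along a subsequence, $L\to L_\infty\in(0,\infty)$, $t\to t_\infty$, and $(U,U_x)\to(w,w')$ locally uniformly. On $[0,L_\infty/2]$ the function $w$ is nondecreasing from $0$ to $1$. By Lemma \ref{transv}, $w'\ge\delta$ there as long as $w<t_\infty+\delta$.

So, eventually, for each $s$ the equation $|U(x,s)|=t$ has exactly one root in $[0,L/2]$. We write it as $\frac L2(1-\Xi(s))$. The function $\Xi$ is even and continuous, and it converges uniformly to a constant. By the mass constraint, this constant is $\omega$. Since the sequence was arbitrary, every minimizer has the stated form when $j\ell$ is small.

\textbf{Step 3: uniqueness.} Suppose that there are two distinct minimizers for a sequence of pairs with $j\ell\to0$. Let $U_1\ne U_2$ be the corresponding elements of $\mathcal U$, odd about $0$ and with $\bar U_i'(0)>0$. They have the same $L$.

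The curves $\{(\bar U_i(x),\bar U_i'(x)):0\le x\le L/2\}$ are graphs over intervals starting at $0$. They are disjoint. Indeed, a common point would give $U_1(\cdot+x_1,s)=U_2(\cdot+x_2,s)$ with $x_i\in[0,L/2]$, by Lemma \ref{nocross}. Comparing the zeros of the means gives $x_1=x_2$, so $U_1=U_2$.

Say that the first curve lies above the second, and let $\phi=U_1-U_2$. Then $\bar\phi'>0$ at every zero of $\bar\phi$ in $[0,L/2]$. Hence $\bar\phi>0$ on $(0,L/2]$, and by symmetry on $(0,L)$.

Apply Theorem \ref{osc} to $\phi$. The normalized limit is nonnegative on $(0,L_\infty)$ and has no double zero, so it is positive there. By Step 2, the edges of the bands stay over a compact subset of $(0,L_\infty)$. So, eventually, $U_1>U_2=1$ along the edges of the band of $U_2$. The band of $U_1$ is then strictly wider for every $s$, against the mass constraint.

\textbf{Step 4: scaling.} Restrict the minimizer and its mode to $(0,\pi/j)\times(-\ell,\ell)$, and dilate by $j$. This gives an admissible weight on the plate of half-width $j\ell$, with eigenvalue $j^{-4}\mu_j^*(\ell)$. Hence $\mu_j^*(\ell)\ge j^4\mu_1^*(j\ell)$.

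Conversely, shrink the minimizer of $\mu_1$ for half-width $j\ell$, repeat it $j$ times, and reflect its mode oddly. We get a weight in $P$ with the eigenvalue $j^4\mu_1^*(j\ell)\le j^4/\alpha$. The mean of the mode has $j-1$ zeros in $(0,\pi)$, so by Theorem \ref{sturm} this is the $j$-th longitudinal eigenvalue. This proves \eqref{scaling}. By uniqueness, the repeated weight is the minimizer of $\mu_j$, so $\Xi$ depends only on $j\ell$. \qed

\section{Proof of the results on the ratio}\label{s:ratio}

\subsection{Proof of Proposition \ref{p:cell}}
The functional in \eqref{cell} is weakly$^*$ upper semicontinuous, so a maximizer $h$ exists. Let $\kappa=\kappa(h)$, and let $m$ and $w$ be as in the statement. With this normalization, the derivative of $\kappa$ in the direction $\tilde h-h$ is $\gamma\la w^2(\tilde h-h)\ra$. Hence
$$
\big\la(\gamma w^2-b-3ch^2)(\tilde h-h)\big\ra\le0\qquad\text{for every profile }\tilde h .
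$$
The level sets of $w$ are finite, so $h=\Phi_{b,c}(w)$ a.e. Set
$$
F(z)=\tfrac12\alpha z^2+\tfrac12\max_{0\le\eta\le1}\big[(\gamma z^2-b)\eta-c\eta^3\big],\qquad f(z)=\big(\alpha+\gamma\Phi_{b,c}(z)\big)z\in\partial F(z).
$$
The function $W(x)=w(\kappa x)$, extended by odd reflections, is a bounded solution of $W''''=f(W)$. We compute its energy by averaging over $(0,\pi/\kappa)$. The averages of $W''^2$ and of $-W'W'''$ both equal $\la mw^2\ra=\kappa/4$. Therefore
$$
H(W)=4\la mw^2\ra-b\la h\ra-c\la h^3\ra=V(b,c).
$$
So \emph{all maximizers have the same energy}.

Let $W_1,W_2$ come from two maximizers, translated so that they attain their maxima at $0$. By Lemma \ref{ode}(ii), they have the same value $A$ and the same first three derivatives at $0$. If $\gamma A^2\le b$, both profiles vanish identically and $w$ is a multiple of $\sin x$. If $\gamma A^2>b$, then $f$ is Lipschitz near $A$, so $W_1=W_2$ near $0$. From $0$ to the first positive zero of $W_i$ we have $W_i'<0$, and we can use $z=W_i$ as the independent variable. The triple $(v_1,v_2,v_3)=(W_i',W_i'',W_i''')$ solves
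$$
\frac{dv_1}{dz}=\frac{v_2}{v_1},\qquad\frac{dv_2}{dz}=\frac{v_3}{v_1},\qquad\frac{dv_3}{dz}=\frac{f(z)}{v_1}.
$$
This system is locally Lipschitz in the unknowns, so $W_1=W_2$ up to their first positive zero. The same argument applies to the reflected functions. Thus $w$ is symmetric and the maximizer is unique.

We record a stability property. Let
$$
d_{b,c}(h)=V(b,c)-\kappa(h)+b\la h\ra+c\la h^3\ra\ge0 .
$$
Then
\begin{equation}\label{stab}
(b_n,c_n)\to(b,c)\ \text{ and }\ d_{b_n,c_n}(h_n)\to0\qquad\Longrightarrow\qquad h_n\to h_{b,c}\ \text{ in }L^1 .
\end{equation}
Indeed, $V$ is Lipschitz, so every weak$^*$ limit of $h_n$ is a maximizer and equals $h_{b,c}$. If $c>0$, then also $\la h_n^3\ra\to\la h_{b,c}^3\ra$, which gives strong convergence. If $c=0$, the limit is a characteristic function, which again gives strong convergence.

In particular $h_{b,c}$ depends continuously on $(b,c)$. Since $V$ is a maximum of affine functions, it is convex, and this continuity shows that it is $C^1$ with the stated gradient. \qed

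\subsection{Proof of Proposition \ref{p:macro}}
Denote the functional in \eqref{macro} by $\mathcal F(b,\theta)$. The admissible $\theta$ form a compact subset of $C[0,\pi]$. The profiles $h\equiv0$ and $h\equiv1$ give $V(b,c)\ge\max\{0,-b-c\}$. Since $0<\omega<1$, the functional is coercive in $b$, and a minimizer $(b,\theta)$ exists.

Differentiating in $b$ gives $\la\eta_\lambda\ra=\omega$. The functional is strictly decreasing in $\theta^2$, so $\la\theta'^2\ra=\lambda$. It depends only on $|\theta|$, so the sign constraint can be dropped. The multiplier rule then gives $-T\theta''=(\alpha+\gamma q_\lambda)\theta$ for some $T>0$. Since $\theta\ge0$, it is the positive first eigenfunction. Hence $T=T_\lambda$, $\la(\alpha+\gamma q_\lambda)\theta^2\ra=\lambda T_\lambda$, and $\cE(\lambda)=K_\lambda-\lambda T_\lambda$.

The function $\eta_\lambda$ is continuous with mean $\omega$, so $0<\eta_\lambda<1$ on a nonempty open subset of $(0,\pi)$. For $x$ in this set, the profile $h[x]=\Phi_{b,\gamma\theta(x)^2}(w)$ is continuous and takes values in $(0,1)$ somewhere. Where it does, it is a strictly increasing function of $w$, so it is not constant. Hence $\eta_\lambda^3<q_\lambda<\eta_\lambda$ on this set.

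For any admissible $(\tilde b,\tilde\theta)$, we use $h[x]$ as a competitor for $V(\tilde b,\gamma\tilde\theta(x)^2)$ and obtain
$$
\mathcal F(\tilde b,\tilde\theta)\ge K_\lambda-\la(\alpha+\gamma q_\lambda)\tilde\theta^2\ra\ge K_\lambda-\lambda T_\lambda .
$$
Equality forces $\tilde\theta=\theta$ and $h_{\tilde b,\gamma\theta(x)^2}=h[x]$ for all $x$. At a point where $0<h[x]<1$, both $b$ and $\tilde b$ then equal $\gamma w^2-3\gamma\theta(x)^2h[x]^2$. This proves uniqueness.

By uniqueness, $\theta$ is symmetric. It is concave, so it increases on $(0,\pi/2)$. Since $V$ is convex, $q_\lambda=-\partial_cV(b,\gamma\theta^2)$ is nonincreasing there. \qed

\subsection{Proof of Theorem \ref{frontier}}
To each $p\in P$ we associate
$$
\rho(x,s)=\frac{p(x,\ell s)-\alpha}\gamma,\qquad h(x)=\int_0^1\rho\,ds,\qquad q(x)=3\int_0^1s^2\rho\,ds .
$$
Then $\la h\ra=\omega$. Since $\rho-\chi_{\{s<h\}}$ has zero integral in $s$ and the sign of $s-h$,
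\begin{equation}\label{bathtub}
q-h^3=3\int_0^1|s^2-h^2|\,|\rho-\chi_{\{s<h\}}|\,ds\ge0 .
\end{equation}

\begin{lemma}\label{reduce}
Uniformly in $p\in P$, as $j\ell\to0$,
$$
K(p)=j\,\Lambda_j(\alpha+\gamma h)^{-1/4}+O(j^2\ell^2),\qquad T(p)=\cT(\alpha+\gamma q)+O(\ell).
$$
\end{lemma}

\begin{proof}
Let $m=\alpha+\gamma h$ and $\Lambda=\Lambda_j(m)$, which is comparable to $j^4$. For even $u\in H^2_*$,
$$
\|u-\bar u\|_{L^2(\Omega)}\le C\ell^2\|u\|_*,\qquad2\ell D\int_0^\pi\bar u''^2\le\|u\|_*^2 .
$$
Choose $u\ne0$ in the span of the first $j$ longitudinal modes, with $\bar u$ orthogonal in $L^2(m\,dx)$ to the first $j-1$ modes of the beam. This gives $\mu_j(p)^{-1/2}\le(D\Lambda)^{-1/2}+C\ell^2$.

Conversely, let $w$ belong to the span of the first $j$ modes of the beam. Then $\|w''''\|_2\le Cj^2\|w''\|_2$, and so $\|w'''\|_2\le Cj\|w''\|_2$. The function $u=w-\frac\sigma2y^2w''$ belongs to $H^2_*$ and satisfies
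$$
\|u\|_*^2\le2\ell D(1+Cj^2\ell^2)\|w''\|_2^2,\qquad\|\sqrt p\,u\|_{L^2(\Omega)}\ge\sqrt{2\ell}\,(\Lambda^{-1/2}-C\ell^2)\|w''\|_2 .
$$
The min-max principle completes the proof of the first formula.

Let $I=\alpha+\gamma q$. For odd $u\in H^2_*$, put $\theta(x)=u(x,\ell)/\ell$. Then
$$
\|u-y\theta\|_{L^2(\Omega)}\le C\ell^2\|u\|_*,\qquad4\ell(1-\sigma)\int_0^\pi\theta'^2\le\|u\|_*^2,\qquad\int_\Omega p\,y^2\theta^2=\frac{2\ell^3}3\int_0^\pi I\theta^2 .
$$
Hence $T(p)\le\cT(I)+C\ell$. For the opposite bound, take $u=y\theta$, where $\theta$ is the first mode of the string with density $I$. It satisfies $\|\theta''\|_2\le C\|\theta'\|_2$, and
$$
\|u\|_*^2=4\ell(1-\sigma)\int_0^\pi\theta'^2+\frac{2\ell^3}3\int_0^\pi\theta''^2.\qedhere
$$
\end{proof}

\textbf{Proof of Theorem \ref{frontier} completed.} Let $(b,\theta)$ be the minimizer of \eqref{macro}. Constants may now depend on $\lambda$.

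\textbf{Step 1: cutting into cells.} Let $p\in P$, $m=\alpha+\gamma h$, and $k=(1+1/j)\Lambda_j(m)^{1/4}$. Set $x_0=0$. Given $x_{i-1}$, let $x_i\le\pi$ be the first point such that $\Lambda_1(m;(x_{i-1},x_i))=k^4$, and stop when there is no such point. We obtain intervals $J_1,\dots,J_r$, of lengths comparable to $1/j$. The remaining interval $(x_r,\pi)$ is either empty or has first eigenvalue larger than $k^4$; its length is $O(1/j)$.

We claim that $r\ge j$. Otherwise some $w\ne0$ in the span of the first $j$ modes of the beam vanishes at $x_1,\dots,x_r$. Summing over the intervals gives $\int w''^2\ge k^4\int mw^2$, which contradicts $k^4>\Lambda_j(m)$.

Let $h_i$ be the restriction of $h$ to $J_i$, rescaled to $(0,\pi)$. By scaling,
\begin{equation}\label{length}
|J_i|\,\kappa(h_i)=\pi/k .
\end{equation}
Put $c_i=\gamma\theta(x_i)^2$ and $d_i=d_{b,c_i}(h_i)$. The functions $\theta$ and $V$ are Lipschitz, so
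\begin{align*}
\frac jk\le\frac rk&=\frac1\pi\sum_i|J_i|\big[V(b,c_i)+b\la h_i\ra+c_i\la h_i^3\ra-d_i\big]\\
&=\la V(b,\gamma\theta^2)\ra+b\omega+\gamma\la\theta^2h^3\ra-\frac1\pi\sum_i|J_i|d_i+O(1/j).
\end{align*}
On the other hand, $\lambda\cT(\alpha+\gamma q)\ge\la(\alpha+\gamma q)\theta^2\ra$. By Lemma \ref{reduce}, uniformly in $p\in P$,
\begin{equation}\label{key}
K(p)-\lambda T(p)\le\cE(\lambda)-\frac1\pi\sum_i|J_i|d_i-\gamma\la\theta^2(q-h^3)\ra+o(1).
\end{equation}
Both subtracted terms are nonnegative. Hence $\limsup\max_P(K-\lambda T)\le\cE(\lambda)$.

\textbf{Step 2: almost optimal weights.} Fix an integer $N$, and split $(0,\pi)$ into $N$ equal intervals $G_i$ with midpoints $z_i$. Put
$$
K^N=\frac1N\sum_{i=1}^N\kappa_\lambda(z_i),\qquad n_i=\Big\lceil\frac{j\kappa_\lambda(z_i)}{NK^N}\Big\rceil+2 .
$$
On $G_i$, let $h$ consist of $n_i$ equal rescaled copies of the symmetric profile $h[z_i]$, and let $m=\alpha+\gamma h$. Odd reflections of the first mode of one cell give a mode of the beam on $G_i$ with $n_i-1$ zeros. Therefore
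$$
\Lambda_{n_i}(m;G_i)^{1/4}=\frac{Nn_i}{\kappa_\lambda(z_i)}=\frac j{K^N}+O(N).
$$
In the span of the first $n_i$ modes on $G_i$, the functions with $w'=0$ on $\partial G_i$ form a space of dimension at least $n_i-2$. Extended by zero, they belong to $H^2(0,\pi)$. Since $\sum_i(n_i-2)\ge j$, we obtain
$$
\liminf j\,\Lambda_j(m)^{-1/4}\ge K^N .
$$
As $j\to\infty$, the function $h^3$ converges weakly$^*$ to the step function with values $q_\lambda(z_i)$. Also, $\la h\ra=\frac1N\sum_i\eta_\lambda(z_i)$.

We restore the constraint $\la h\ra=\omega$ by replacing $h$ with $(1-\delta)h$ or $(1-\delta)h+\delta$, where $\delta=\delta_N\to0$ as $N\to\infty$. This changes $j\Lambda_j^{-1/4}$ and $\cT$ by $O(\delta)$. The weight $p=\alpha+\gamma\chi_{\{|y|<\ell h(x)\}}$ then belongs to $P$ and has $q=h^3$. Applying Lemma \ref{reduce} and letting $N\to\infty$, we conclude that
$$
\liminf\max_P(K-\lambda T)\ge K_\lambda-\lambda T_\lambda=\cE(\lambda).
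$$

\textbf{Step 3: the shape of optimal weights.} Suppose that $K(p)-\lambda T(p)\to\cE(\lambda)$. Then both subtracted terms in \eqref{key} tend to zero. Since the $c_i$ lie in a compact set, \eqref{stab} and Chebyshev's inequality give
\begin{equation}\label{close}
\sum_i|J_i|\Big(\big\la|h_i-h[x_i]|\big\ra+|\kappa(h_i)-\kappa_\lambda(x_i)|\Big)\to0 .
\end{equation}
Since $\theta>0$ in $(0,\pi)$, we also have $q-h^3\to0$ in $L^1$. By \eqref{bathtub}, for every $\delta>0$,
$$
\int_0^1|\rho-\chi_{\{s<h\}}|\,ds\le2\delta+\frac{q-h^3}{3\delta^2}.
$$
Together with \eqref{close}, this proves the second condition in \eqref{type}.

The map $x\mapsto h[x]$ is continuous into $L^1$ and the cells shrink to points. So this condition implies
\begin{equation}\label{weak}
h\overset*\rightharpoonup\eta_\lambda,\qquad h^3\overset*\rightharpoonup q_\lambda,\qquad q\overset*\rightharpoonup q_\lambda .
\end{equation}
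Hence $T(p)\to T_\lambda$. It follows that $K(p)\to K_\lambda$, and so $j/k\to K_\lambda$. The first condition in \eqref{type} now follows from \eqref{length} and \eqref{close}. Finally, summing \eqref{length} gives $r/k\to K_\lambda$, so $r/j\to1$. \qed

\subsection{Proof of Theorem \ref{ratio}}
For every $p\in P$,
\begin{equation}\label{young}
\frac{1+\sigma}6\,\ell^2j^4\,\frac{\nu_1(p)}{\mu_j(p)}=\frac{K^4}T=\frac{256}{27}\max_{\lambda>0}\lambda(K-\lambda T)^3,
\end{equation}
and the last maximum is attained at $\lambda=K/(4T)$. By Theorem \ref{frontier},
\begin{equation}\label{lower}
\liminf\max_P\frac{K^4}T\ge\frac{256}{27}\sup_{\lambda>0}\lambda\cE(\lambda)^3 .
\end{equation}
Now take weights with $K^4/T=(1-o(1))\max_PK^4/T$. By Lemma \ref{reduce}, $K$ and $T$ stay between positive constants. So every subsequence has a further subsequence along which $(K,T)\to(K_\infty,T_\infty)$. With $\lambda=K_\infty/(4T_\infty)$, Theorem \ref{frontier} gives
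$$
\frac{K_\infty^4}{T_\infty}=\frac{256}{27}\lambda(K_\infty-\lambda T_\infty)^3\le\frac{256}{27}\lambda\cE(\lambda)^3 .
$$
By \eqref{lower}, equality holds and $\lambda$ maximizes $\lambda\cE(\lambda)^3$. This proves the limit formula. It also shows that $K-\lambda T\to\cE(\lambda)$, so the subsequence is of type $\lambda$. The definition of $\cE$ does not involve $\sigma$.

Finally, Lemma \ref{reduce} with $p\equiv1$ gives $\nu_1(1)\sim6(1-\sigma)\ell^{-2}$, and $\mu_j(1)\sim Dj^4$ whenever $j\ell\to0$. Hence $\ell^2j_0(\ell)^4\to6/(1+\sigma)$. So $j=j_0(\ell)$ satisfies \eqref{regime}, and $\cR_{j_0(\ell)}(\ell)\to\cR_*$. \qed

\subsection{Proof of Corollary \ref{loss}}
If the conclusion fails, then by Theorem \ref{ratio} a subsequence is of some type $\lambda$. It satisfies \eqref{weak} and $T(p)\to T_\lambda$. Recall that $\eta_\lambda^3\le q_\lambda\le\eta_\lambda$, with strict inequalities on a nonempty open set.

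(i) The weight $\tilde p=\alpha+\gamma\chi_{\{|y|<\ell\eta_\lambda(x)\}}$ belongs to $P$, and $T(\tilde p)\to\cT(\alpha+\gamma\eta_\lambda^3)<T_\lambda$. So $p$ eventually fails to maximize $\nu_1$.

(ii) If $p$ does not depend on $y$, then $q=h$. If $p$ minimizes $\mu_j$, then $q-h\to0$ in $L^1$, by Theorem \ref{krein}. In both cases \eqref{weak} gives $q_\lambda=\eta_\lambda$, a contradiction.

(iii) Here $h$ converges strongly, so \eqref{weak} gives $q_\lambda=\eta_\lambda^3$, again a contradiction. \qed

\end{document}
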